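\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ddd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spec}{spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Magnetic Neumann eigenvalues on domains with peaks]{A short proof of the
eigenvalue asymptotics for the magnetic Neumann Laplacian on domains with peaks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koerner recently determined the eigenvalue asymptotics of the Neumann Laplacian
with a large constant magnetic field $\lambda$ on planar domains with an outward
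peak of sharpness $q$; the main term is of order $\lambda^{\frac{2}{q+1}}$. We give
a short, self-contained proof of this result, which also yields a smaller
remainder. The whole domain outside a shrinking neighbourhood of the tip is
controlled by one inequality, obtained by integrating the magnetic gradient around
small triangles.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}

Given a bounded domain $\Omega\subseteq\R^2$ and a real vector field $A$, smooth on
$\overline\Omega$ with $\curl A=1$, we write $N_\lambda^\Omega$ for the self-adjoint
operator in $L^2(\Omega)$ associated with the form
\[
n_\lambda^\Omega(u)=\int_\Omega|(\nabla-i\lambda A)u|^2\ddd x\ddd y,
\qquad u\in H^1(\Omega).
\]
Its low eigenvalues for large $\lambda$ govern the onset of superconductivity, see
\cite{FH}, and they depend strongly on the regularity of $\partial\Omega$.

If the boundary is smooth, the first eigenvalue behaves like $\Theta_0\lambda$, with
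$\Theta_0$ the de Gennes constant; see Lu and Pan \cite{LP} and Helffer and Morame
\cite{HM}. For curvilinear polygons, Bonnaillie-No\"el and Dauge \cite{BD} showed
that the growth is still linear, with a coefficient given by model operators on
sectors. By a result of Kachmar and Sundqvist \cite{KS}, every convex corner pushes
this coefficient below $\Theta_0$.

Koerner \cite{K} found that an outward peak changes the order of growth. The proof
in \cite{K}, the only one we know of, cuts $\Omega$ into four regions by an IMS
partition. The two regions closest to the tip each require a reduction to a
truncated one-dimensional operator. The third is treated by a further partition,
tubular coordinates and the half-plane model, and the fourth by the results of
\cite{BD}. We show that the last three regions can be handled together by one
elementary inequality, and we shorten the reduction in the first.

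\subsection{Main result}

Fix $q>1$ and real numbers $a_-<a_+$, and put
\[
V_\rho:=\{(x,y)\in\R^2\mid 0<x<\rho,\ a_-x^q<y<a_+x^q\},\qquad\rho>0.
\]
As in \cite{K}, a bounded domain $\Omega$ is a \emph{curvilinear polygon with an
outward peak of sharpness $q$ at the origin} if $\Omega\cap(-b,b)^2=V_b$ for some
$b>0$, and $\partial\Omega$ is a simple closed curve made of finitely many regular
smooth arcs which, except at the origin, meet at angles in
$(0,2\pi)\setminus\{\pi\}$. In particular, near any boundary point other than the
origin, $\Omega$ is, after a rotation, the region above a Lipschitz graph.

\begin{theorem}\label{thm:main}
Let $\Omega$ be such a domain, and let $T$ be the Friedrichs extension in
$L^2(0,\infty)$ of
\[
C_c^\infty(0,\infty)\ni h\mapsto
-h''+\Bigl(\frac{s^{2q}}{12}+\frac{q(q-2)}{4s^2}\Bigr)h .
\]
For every $n\in\N$, the $n$th eigenvalues of $N_\lambda^\Omega$ and $T$ satisfy
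\[
E_n(N_\lambda^\Omega)=\lambda^{\frac2{q+1}}(a_+-a_-)^{\frac2{q+1}}E_n(T)
+\mathcal O\bigl(\lambda^{\frac2{q+1}-\frac{q-1}{3q+1}}\bigr)
\qquad\text{as }\lambda\to+\infty.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{K}, where the remainder is
$\mathcal O(\lambda^{2\kappa})$ with $\kappa=\frac1{q+1}\frac{2q+3}{3q+2}$, because
\[
2\kappa=\frac2{q+1}-\frac2{q+1}\cdot\frac{q-1}{3q+2}>\frac2{q+1}-\frac{q-1}{3q+1}.
\]

Several ingredients of our proof are due to others. From \cite{K} we keep the model
operator and the general plan at the tip: straighten the peak, average over its
cross-sections, and integrate by parts in a mixed term. A reduction of this kind
was used earlier for Robin Laplacians by Kova\v{r}\'ik and Pankrashkin \cite{KP},
where the density argument of Lemma \ref{lem:core} also appears. Lemma
\ref{lem:compare} is a variant of a lemma of Exner and Post \cite[Lemma 2.1]{EP}.
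Bounding the energy from below through the flux enclosed by loops is also a known
idea, see Ballmann, Br\"uning and Carron \cite{BBC} and Colbois and Savo \cite{CS}.
We apply it to all translates of finitely many triangles, which makes a separate
treatment of the interior, the edges and the corners unnecessary. No result of
these papers is assumed below.

Section \ref{sec:prelim} fixes the notation and contains the comparison lemma and
the model operator. Section \ref{sec:peak} proves the estimates for the magnetic
form, first at the peak and then away from it. Theorem \ref{thm:main} is deduced in
Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}

The width and the midline of the peak are given by
\[
a:=a_+-a_-,\qquad w(x):=ax^q,\qquad m(x):=\tfrac12(a_++a_-)|x|^q .
\]
We work with the potential
\[
A(x,y)=(m(x)-y,\,0),
\]
which is $C^1$ on $\R^2$ and has curl $1$. Since $\Omega$ is simply connected, it
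differs from the original potential by a bounded gradient $\nabla\varphi$.
Multiplication by $e^{i\lambda\varphi}$ preserves $H^1(\Omega)$ and makes the two
operators unitarily equivalent.

We use one length $\delta$ and one error parameter $\eta$, both tending to zero:
\[
\delta:=\lambda^{-\frac2{3q+1}},\qquad \eta:=\lambda^{-\frac{q-1}{3q+1}}.
\]
For $\lambda\ge1$ they satisfy
\begin{equation}\label{eq:scales}
\lambda\delta^{2q}=\eta,\qquad \delta^{q-1}=\eta^2\le\eta,\qquad
\frac1{\lambda\delta^q}=\eta\delta,\qquad
(\eta\delta)^2\lambda^{\frac2{q+1}}=\eta^{\frac{2q}{q+1}}\le\eta .
\end{equation}
All estimates are stated for $\lambda\ge\lambda_0$. The threshold $\lambda_0$ and the
constants $C$, which may change from line to line, depend only on $\Omega$ and $n$.

A function of $x>0$ that vanishes for $x\ge b/2$ is also regarded as a function on
$\Omega$, independent of $y$ in $V_b$ and zero elsewhere. This applies in particular
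to the cutoff functions
\[
\chi_\rho(x):=\min\bigl\{1,\max\{0,2-x/\rho\}\bigr\},\qquad 0<\rho<b/4 .
\]
Thus $\chi_\rho=1$ on $V_\rho$, $\chi_\rho=0$ outside $V_{2\rho}$, and
$|\nabla\chi_\rho|\le1/\rho$.

For a non-negative quadratic form $p$ on an infinite-dimensional subspace $D$ of a
Hilbert space, we set
\[
\Lambda_n(p):=\inf_{\substack{U\subseteq D\\ \dim U=n}}\
\sup_{u\in U\setminus\{0\}}\frac{p(u)}{\|u\|^2}.
\]
This number does not change if $D$ is replaced by a subspace that is dense in the
form norm. If $p$ is closed, the Min-Max principle says that $\Lambda_n(p)$ is at
most the bottom of the essential spectrum of the associated operator, and that it
is the $n$th eigenvalue whenever it is strictly smaller.

\subsection{Comparing operators}

Both the upper and the lower bound will come from the following lemma.

\begin{lemma}\label{lem:compare}
Let $p,\tilde p$ be non-negative forms on $D,\tilde D$, let $\alpha,\beta>0$, and let
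$J:D\to\tilde D$ be a linear map with
\[
\tilde p(Ju)\le\alpha\,p(u),\qquad \|u\|^2\le\|Ju\|^2+\beta\,p(u)
\qquad\text{for all }u\in D.
\]
If $\beta\Lambda_n(p)<1$, then
$\Lambda_n(\tilde p)\le\alpha\Lambda_n(p)/(1-\beta\Lambda_n(p))$.
\end{lemma}

\begin{proof}
Given $E$ with $\Lambda_n(p)<E<1/\beta$, choose an $n$-dimensional subspace
$U\subseteq D$ on which $p(u)\le E\|u\|^2$. For $u\in U$ we have
$\|Ju\|^2\ge(1-\beta E)\|u\|^2$ and $\tilde p(Ju)\le\alpha E\|u\|^2$. Hence
$\dim JU=n$ and $\Lambda_n(\tilde p)\le\alpha E/(1-\beta E)$. Now let
$E\downarrow\Lambda_n(p)$.
\end{proof}

On $\Omega$ it is enough to consider functions that vanish near the tip.

\begin{lemma}\label{lem:core}
The space
$\D_\Omega:=\{u\in H^1(\Omega)\mid u=0\text{ on }V_\rho\text{ for some }\rho\in(0,b)\}$
is dense in $H^1(\Omega)$.
\end{lemma}

\begin{proof}
Truncating real and imaginary parts shows that bounded functions are dense in
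$H^1(\Omega)$. If $u\in H^1(\Omega)$ is bounded, then $u-\chi_\rho u\in\D_\Omega$ and
\[
\|\chi_\rho u\|_{H^1(\Omega)}\le
\|u\|_{H^1(V_{2\rho})}+\rho^{-1}|V_{2\rho}|^{1/2}\|u\|_\infty\to0
\qquad\text{as }\rho\to0,
\]
since $|V_{2\rho}|\le C\rho^{q+1}$ and $q>1$.
\end{proof}

\subsection{The 1-dimensional model operator}

Let $\D_1$ be the space of $H^1$ functions with compact support in $(0,\infty)$. In
the weighted space $L^2((0,\infty),w\ddd x)$ we consider the form
\[
t_\lambda(g):=\int_0^\infty\Bigl(|g'|^2+\frac{\lambda^2w^2}{12}|g|^2\Bigr)w\ddd x,
\qquad g\in\D_1 .
\]

\begin{lemma}\label{lem:model}
The operator $T$ has compact resolvent, and
$\Lambda_n(t_\lambda)=(a\lambda)^{\frac2{q+1}}E_n(T)$.
\end{lemma}

\begin{proof}
By Hardy's inequality $\int|h|^2/(4s^2)\le\int|h'|^2$ on $C_c^\infty(0,\infty)$, the
form of $T$ is at least
\[
\min\{1,(q-1)^2\}\int_0^\infty|h'|^2\ddd s+\frac1{12}\int_0^\infty s^{2q}|h|^2\ddd s .
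\]
The unit ball of the form domain is therefore bounded in $H^1(0,\infty)$ and has
uniformly small $L^2$ tails. By Rellich's theorem it is precompact in
$L^2(0,\infty)$, which proves the first claim.

By mollification, $\Lambda_n(t_\lambda)$ can be computed on $C_c^\infty(0,\infty)$.
The map $g\mapsto h=\sqrt w\,g$ is unitary onto $L^2(0,\infty)$ and preserves
$C_c^\infty(0,\infty)$, and integration by parts gives
\[
\int_0^\infty|g'|^2w\ddd x=\int_0^\infty\Bigl|h'-\frac q{2x}h\Bigr|^2\ddd x
=\int_0^\infty\Bigl(|h'|^2+\frac{q(q-2)}{4x^2}|h|^2\Bigr)\ddd x .
\]
The unitary dilation given by $s=(a\lambda)^{\frac1{q+1}}x$ then turns $t_\lambda$
into $(a\lambda)^{\frac2{q+1}}$ times the form of $T$.
\end{proof}

\section{Estimates at the peak and away from it}\label{sec:peak}

\subsection{Test functions on the peak}

We straighten the peak by writing $y=m(x)+\tau w(x)$ with $|\tau|<\frac12$, so that
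$\mathrm dx\ddd y=w\ddd x\ddd\tau$ and $A=(-\tau w,0)$. For functions on
$\Pi:=(0,\infty)\times(-\frac12,\frac12)$, the symbols $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $L^2(\Pi,w\ddd x\ddd\tau)$. On functions of $x$
alone, this is the norm of $L^2((0,\infty),w\ddd x)$. Since $\int\tau\ddd\tau=0$ and
$\int\tau^2\ddd\tau=\frac1{12}$, we have
\begin{equation}\label{eq:t}
t_\lambda(g)=\|g'\|^2+\|\lambda\tau wg\|^2=\|g'+i\lambda\tau wg\|^2,\qquad g\in\D_1 .
\end{equation}

Let $u\in\D_\Omega$ vanish outside $V_{2\delta}$, and put
$v(x,\tau):=u(x,m(x)+\tau w(x))$, extended by zero to $\Pi$. Then $v\in H^1(\Pi)$,
and $v$ vanishes unless $x$ lies in a compact subset of $(0,2\delta]$. Writing
$u_x,u_y$ for the Cartesian derivatives of $u$, viewed as functions on $\Pi$, we have
\begin{gather}
\partial_\tau v=wu_y,\qquad \partial_xv=u_x+(m'+\tau w')u_y,\label{eq:chain}\\
\|u\|_{L^2(\Omega)}=\|v\|,\qquad
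n_\lambda^\Omega(u)=\|u_x+i\lambda\tau wv\|^2+\|u_y\|^2.\label{eq:n}
\end{gather}
Comparing \eqref{eq:t} with \eqref{eq:n} gives the test functions for the upper bound.

\begin{lemma}\label{lem:test}
If $g\in\D_1$ vanishes for $x\ge2\delta$, then $g\in\D_\Omega$,
$\|g\|_{L^2(\Omega)}=\|g\|$ and $n_\lambda^\Omega(g)=t_\lambda(g)$.\qed
\end{lemma}

\subsection{Lower bound at the peak}

Conversely, averaging over the cross-sections almost preserves the norm and can
increase the energy only slightly.

\begin{lemma}\label{lem:tip}
Let $u\in\D_\Omega$ vanish outside $V_{2\delta}$. Then
$Pu:=\int_{-1/2}^{1/2}v(\cdot,\tau)\ddd\tau$ belongs to $\D_1$, and
\[
\|u\|_{L^2(\Omega)}^2\le\|Pu\|^2+C(\eta\delta)^2\,n_\lambda^\Omega(u),\qquad
t_\lambda(Pu)\le(1+C\eta)\,n_\lambda^\Omega(u).
\]
\end{lemma}

\begin{proof}
Put $g:=Pu$. The properties of $v$ give $g\in\D_1$ and
$g'=\int\partial_xv\ddd\tau$, so $\|g'\|\le\|\partial_xv\|$. The Poincar\'e
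inequality on $(-\frac12,\frac12)$, together with \eqref{eq:chain} and \eqref{eq:n},
yields
\begin{equation}\label{eq:poincare}
\Bigl\|\frac{v-g}{w}\Bigr\|\le\|u_y\|\le n_\lambda^\Omega(u)^{1/2}.
\end{equation}
By \eqref{eq:scales}, for $0<x\le2\delta$ we have
\begin{equation}\label{eq:small}
w\le C\eta\delta,\qquad |m'|+w'+\lambda w^2\le C\eta .
\end{equation}
The first claim now follows from $\|v\|^2=\|g\|^2+\|v-g\|^2$.

For the second claim we use \eqref{eq:chain} to write
\[
F:=\partial_xv+i\lambda\tau wg
=(u_x+i\lambda\tau wv)+(m'+\tau w')u_y-i\tau\lambda w^2\,\frac{v-g}{w}.
\]
By \eqref{eq:n}, \eqref{eq:poincare} and \eqref{eq:small}, we get
$\|F\|\le(1+C\eta)\,n_\lambda^\Omega(u)^{1/2}$. On the other hand, \eqref{eq:t} and
the expansion of $\|F\|^2$ show that
\[
t_\lambda(g)\le\|\partial_xv\|^2+\|\lambda\tau wg\|^2\le\|F\|^2+2|M|,
\qquad M:=\langle\partial_xv,\lambda\tau wg\rangle .
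\]
Since $\int\tau\ddd\tau=0$, we may replace $v$ by $v-g$ in $M$. Integration by parts
in $x$ then gives
\[
M=-\int_\Pi(v-g)\,\lambda\tau\,(w^2\bar g)'\ddd x\ddd\tau
=-\Bigl\langle\frac{v-g}{w},\ \tau\lambda w^2\,g'+2w'\,\lambda\tau wg\Bigr\rangle .
\]
By \eqref{eq:t} and \eqref{eq:small}, the second entry has norm at most
$C\eta\,t_\lambda(g)^{1/2}$. With \eqref{eq:poincare} it follows that
$|M|\le C\eta\,\bigl(n_\lambda^\Omega(u)+t_\lambda(g)\bigr)$. Altogether
\[
t_\lambda(g)\le(1+C\eta)\,n_\lambda^\Omega(u)+C\eta\,t_\lambda(g),
\]
and for large $\lambda$ the last term can be absorbed into the left-hand side.
\end{proof}

\subsection{Lower bound away from the peak}

The only geometric fact we need is that every point of $\Omega\setminus V_\delta$ is
a vertex of a triangle of size $\delta^q$ contained in $\Omega$. Triangles are
understood to be closed, filled and non-degenerate.

\begin{lemma}\label{lem:triangles}
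There is a finite family $\mathcal F$ of triangles with a vertex at $0$, independent
of $\lambda$, such that every $z\in\Omega\setminus V_\delta$ satisfies
$z+\delta^q\Delta\subseteq\Omega$ for some $\Delta\in\mathcal F$.
\end{lemma}

\begin{proof}
The closure of $\Omega\setminus V_{b/2}$ is compact and does not contain the origin.
Each of its points has a neighbourhood $U$ and a triangle $\Delta$ with a vertex at
$0$ such that $(U\cap\Omega)+\Delta\subseteq\Omega$. This is clear at interior
points. Where $\Omega$ lies above a Lipschitz graph, one takes a small $\Delta$
inside a narrow upward cone. Finitely many sets $U$ cover
$\Omega\setminus V_{b/2}$, and since $\delta^q\Delta\subseteq\Delta$, their
triangles serve for all $z$ in this set.

For the remaining points, let $L>0$ be a Lipschitz constant of both functions
$a_\pm x^q$ on $[0,b]$. We add to the family the two triangles $\pm\Delta_0$, where
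$\Delta_0:=\{(\xi,\zeta)\mid L|\xi|\le\zeta\le a/5\}$. Let
$z=(x,y)\in V_{b/2}\setminus V_\delta$ with $y\le m(x)$, and let
$(\xi,\zeta)\in\delta^q\Delta_0$. Then $0<x+\xi<b$, because
$|\xi|\le C\delta^q<\delta$, and
\begin{align*}
(y+\zeta)-a_-(x+\xi)^q&>\zeta-L|\xi|\ge0,\\
a_+(x+\xi)^q-(y+\zeta)&\ge\tfrac12ax^q-L|\xi|-\zeta
\ge\bigl(\tfrac12-\tfrac25\bigr)a\delta^q>0 .
\end{align*}
Thus $z+\delta^q\Delta_0\subseteq V_b$. If $y\ge m(x)$, the symmetric argument
applies to $-\Delta_0$.
\end{proof}

The next inequality replaces the analysis of the three outer regions in \cite{K}.

\begin{lemma}\label{lem:away}
Every $u\in H^1(\Omega)$ satisfies
$\|u\|_{L^2(\Omega\setminus V_\delta)}\le C\eta\delta\,n_\lambda^\Omega(u)^{1/2}$.
\end{lemma}

\begin{proof}
Since $C^\infty(\Omega)\cap H^1(\Omega)$ is dense in $H^1(\Omega)$ for any open set
(Meyers--Serrin), we may assume that $u$ is smooth in $\Omega$. Put $r:=\delta^q$, fix
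$\Delta\in\mathcal F$, and consider the open set
$G_\Delta:=\{z\mid z+r\Delta\subseteq\Omega\}$. Let $\gamma:[0,\ell]\to\R^2$
parametrize the boundary of $r\Delta$ counterclockwise by arc length, with
$\gamma(0)=\gamma(\ell)=0$. Note that $\ell\le Cr$.

For $z\in G_\Delta$ set
$\theta(s):=\lambda\int_0^sA(z+\gamma(\sigma))\cdot\gamma'(\sigma)\ddd\sigma$. Away
from the vertices,
\[
\frac{\mathrm d}{\mathrm ds}\Bigl(e^{-i\theta(s)}u(z+\gamma(s))\Bigr)
=e^{-i\theta(s)}\,\gamma'(s)\cdot\bigl((\nabla-i\lambda A)u\bigr)(z+\gamma(s)).
\]
Stokes' theorem gives $\theta(\ell)=\lambda r^2|\Delta|=\eta|\Delta|$. This is less
than $\pi$ for large $\lambda$, so $|e^{-i\theta(\ell)}-1|\ge\theta(\ell)/2$.
Integrating around the triangle, we obtain
\[
\tfrac12\lambda r^2|\Delta|\,|u(z)|\le|e^{-i\theta(\ell)}-1|\,|u(z)|
\le\int_0^\ell\bigl|(\nabla-i\lambda A)u\bigr|(z+\gamma(s))\ddd s .
\]
We take the $L^2(G_\Delta)$ norm in $z$. As $G_\Delta+\gamma(s)\subseteq\Omega$ for
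every $s$, Minkowski's inequality yields
\[
\tfrac12\lambda r^2|\Delta|\,\|u\|_{L^2(G_\Delta)}\le\ell\,n_\lambda^\Omega(u)^{1/2}.
\]
By Lemma \ref{lem:triangles} the finitely many sets $G_\Delta$ cover
$\Omega\setminus V_\delta$, and by \eqref{eq:scales} we have
$\ell/(\lambda r^2)\le C/(\lambda\delta^q)=C\eta\delta$. Summing over $\Delta$
finishes the proof.
\end{proof}

\section{Proof of the main Theorem}\label{sec:proof}

Write $\chi:=\chi_\delta$. We apply Lemma \ref{lem:compare} once in each direction,
with $\alpha=1+C\eta$ and $\beta=C(\eta\delta)^2$. If
$\Lambda_n(p)\le C\lambda^{\frac2{q+1}}$, then $\beta\Lambda_n(p)\le C\eta$ by
\eqref{eq:scales}, and the conclusion of that lemma becomes
\begin{equation}\label{eq:compare}
\Lambda_n(\tilde p)\le(1+C\eta)\,\Lambda_n(p).
\end{equation}
We begin with the upper bound.

\begin{proposition}\label{prop:upper}
For every $n\in\N$ one has
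$\Lambda_n(n_\lambda^\Omega)\le(1+C\eta)\,\Lambda_n(t_\lambda)$.
\end{proposition}

\begin{proof}
For $g\in\D_1$ let $Jg:=\chi g$, viewed as a function on $\Omega$. The potential term
of $t_\lambda$ and \eqref{eq:scales} give
\[
\|\mathbf 1_{\{x\ge\delta\}}\,g\|\le\frac{\sqrt{12}}{a\lambda\delta^q}\,t_\lambda(g)^{1/2}
\le C\eta\delta\,t_\lambda(g)^{1/2}.
\]
Hence, by Lemma \ref{lem:test}, the product rule and the triangle inequality,
\begin{gather*}
n_\lambda^\Omega(Jg)^{1/2}=t_\lambda(\chi g)^{1/2}
\le t_\lambda(g)^{1/2}+\delta^{-1}\|\mathbf 1_{\{x\ge\delta\}}\,g\|
\le(1+C\eta)\,t_\lambda(g)^{1/2},\\
\|g\|^2\le\|\chi g\|^2+\|\mathbf 1_{\{x\ge\delta\}}\,g\|^2
\le\|Jg\|_{L^2(\Omega)}^2+C(\eta\delta)^2\,t_\lambda(g).
\end{gather*}
Since $\Lambda_n(t_\lambda)\le C\lambda^{\frac2{q+1}}$ by Lemma \ref{lem:model}, the
claim follows from \eqref{eq:compare}.
\end{proof}

In the lower bound, Lemma \ref{lem:away} plays the role of the potential term.

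\begin{proposition}\label{prop:lower}
For every $n\in\N$ one has
$\Lambda_n(t_\lambda)\le(1+C\eta)\,\Lambda_n(n_\lambda^\Omega)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:core} we may restrict $n_\lambda^\Omega$ to $\D_\Omega$. For
$u\in\D_\Omega$ let $Ju:=P(\chi u)\in\D_1$. The product rule and Lemma
\ref{lem:away} give
\[
n_\lambda^\Omega(\chi u)^{1/2}
\le n_\lambda^\Omega(u)^{1/2}+\delta^{-1}\|u\|_{L^2(\Omega\setminus V_\delta)}
\le(1+C\eta)\,n_\lambda^\Omega(u)^{1/2}.
\]
Applying Lemma \ref{lem:tip} to $\chi u$, and Lemma \ref{lem:away} once more, we find
\begin{gather*}
t_\lambda(Ju)\le(1+C\eta)\,n_\lambda^\Omega(u),\\
\|u\|_{L^2(\Omega)}^2\le\|\chi u\|_{L^2(\Omega)}^2+\|u\|_{L^2(\Omega\setminus V_\delta)}^2
\le\|Ju\|^2+C(\eta\delta)^2\,n_\lambda^\Omega(u).
\end{gather*}
Since $\Lambda_n(n_\lambda^\Omega)\le C\lambda^{\frac2{q+1}}$ by Proposition
\ref{prop:upper}, the claim follows from \eqref{eq:compare}.
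\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two propositions and Lemma \ref{lem:model} show that, for every $n\in\N$,
\[
\Lambda_n(n_\lambda^\Omega)=(a\lambda)^{\frac2{q+1}}E_n(T)
+\mathcal O\bigl(\eta\lambda^{\frac2{q+1}}\bigr),
\qquad \eta=\lambda^{-\frac{q-1}{3q+1}}.
\]
Given $n$, choose $k$ with $E_k(T)>E_n(T)$. For large $\lambda$ this formula gives
$\Lambda_n(n_\lambda^\Omega)<\Lambda_k(n_\lambda^\Omega)
\le\inf\spec_{\mathrm{ess}}N_\lambda^\Omega$. Therefore
$\Lambda_n(n_\lambda^\Omega)=E_n(N_\lambda^\Omega)$ by the Min-Max principle.
\end{proof}

\end{document}
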